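\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}
\title[$d$-Auslander-Reiten sequences from covers]{A short construction of $d$-Auslander-Reiten sequences in subcategories}
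\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a $d$-cluster tilting subcategory of the module category of a finite dimensional algebra $\Phi$, and let $\X\subseteq\F$ be a precovering additive subcategory closed under $d$-extensions. Generalising a theorem of Kleiner, Fedele proved that each indecomposable $X\in\X$ with $\Ext^d_\Phi(X,\X)\neq0$ is the last term of a $d$-Auslander-Reiten sequence in $\X$. Its first term is the unique indecomposable summand $\sigma X$ of the $\X$-cover of $D\Tr_d(X)$ with $\Ext^d_\Phi(X,\sigma X)\neq0$.

We give a short proof which uses only elementary homological algebra. We regard the cover as a linear form. The two defining properties of a cover become two non-degeneracy properties of this form, and these give the two almost split properties of the sequence. No Auslander-Reiten theory in $\F$ or in $\mmod\Phi$ is assumed, and the proof also applies to subcategories which lie in no $d$-cluster tilting subcategory.
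\end{abstract}
\maketitle

\section{Introduction}
Throughout, $d\geq1$ is an integer, $k$ is a field and $\mmod\Phi$ is the category of finite dimensional right modules over a finite dimensional $k$-algebra $\Phi$. We write $D=\Hom_k(-,k)$.

\subsection{Classical background (\texorpdfstring{$d=1$}{d=1}).}
Every indecomposable non-projective module $X$ is the last term of an Auslander-Reiten sequence, whose first term is $D\Tr X$, see \cite[Chapter V]{ARS}. Auslander and Smal{\o} \cite{AS} found such sequences in suitable subcategories of $\mmod\Phi$, and Kleiner \cite[Corollary 2.8]{Kl} sharpened their result as follows.

\textbf{Theorem A (Kleiner).}
{\em Let $\X\subseteq\mmod\Phi$ be a precovering additive subcategory closed under extensions, and let $X\in\X$ be indecomposable. Then $X$ is the target of a right almost split morphism in $\X$. If $\Ext^1_\Phi(X,\X)\neq0$, then exactly one indecomposable summand $Z$ of the $\X$-cover of $D\Tr X$ satisfies $\Ext^1_\Phi(X,Z)\neq0$, and $\X$ has an Auslander-Reiten sequence $0\to Z\to X^1\to X\to0$.}

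There are analogues for triangulated categories by J{\o}rgensen \cite{Jo}, for exact categories by Liu, Ng and Paquette \cite{LNP}, and for extriangulated categories by Iyama, Nakaoka and Palu \cite[Proposition 5.15]{INP}. Each of these takes an almost split sequence, triangle or extension in the ambient category as given, and approximates its first term.

\subsection{This paper (\texorpdfstring{$d\geq1$}{d>=1}).}
Iyama \cite[Theorem 3.3.1]{Iy} constructed $d$-Auslander-Reiten sequences in $d$-cluster tilting subcategories. Building on this, Fedele \cite[Theorem 5.15]{Fe} extended Theorem A to all $d$. The terminology is explained in Section \ref{sec_defn}.

\textbf{Theorem B (Fedele).}
{\em Let $\F\subseteq\mmod\Phi$ be $d$-cluster tilting, let $\X\subseteq\F$ be an additive subcategory which is precovering in $\F$ and closed under $d$-extensions, and let $X\in\X$ be indecomposable.
\begin{enumerate}[label=(\alph*)]
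\item Some morphism $W\to X$ is right almost split in $\X$.
\item Suppose $\Ext^d_\Phi(X,\X)\neq0$. Then exactly one indecomposable summand $\sigma X$ of the $\X$-cover of $D\Tr_d(X)$ satisfies $\Ext^d_\Phi(X,\sigma X)\neq0$, and $\X$ has a $d$-Auslander-Reiten sequence
\[
0\to\sigma X\to X^1\to\cdots\to X^d\to X\to0.
\]
\end{enumerate}}

The only proof of Theorem B known to us is the one in \cite{Fe}. It uses Iyama's existence theorem, the higher defect formula \cite[Theorem 3.8]{JK}, $d$-pushouts and $d$-pullbacks, and a criterion which deduces one almost split property from the other \cite[Lemma 4.6]{Fe}. Adapting the results quoted after Theorem A would still leave Iyama's theorem as an input, as in the $(d+2)$-angulated analogue \cite{Fe2}, where an ambient Auslander-Reiten $(d+2)$-angle is assumed.

The proof given here needs none of these tools. By tensor-Hom adjunction, an $\X$-cover $g:Y\to D\Tr_d(X)$ defines a linear form $\gamma$ on $\Ext^d_\Phi(X,Y)$. We check directly that $\gamma$ detects extensions from both sides.

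\textbf{Proposition \ref{prop_form}.}
{\em Let $W\in\X$.
\begin{enumerate}[label=(\alph*)]
\item If $0\neq\delta\in\Ext^d_\Phi(X,W)$, then $\gamma(h\delta)\neq0$ for some $h:W\to Y$.
\item If $0\neq\delta\in\Ext^d_\Phi(W,Y)$, then $\gamma(\delta s)\neq0$ for some $s:X\to W$.
\end{enumerate}}

Part (a) comes from $g$ being a precover and part (b) from its minimality. Together they make $\Ext^d_\Phi(X,Y)$ a non-zero submodule of $D\End_\Phi(X)$, so it has a simple socle. This singles out $\sigma X$, and any non-zero element of the socle is the class of the required sequence. The only background used is the Krull-Schmidt theorem, Fitting's lemma, and the long exact sequences and Yoneda description of $\Ext$. The category $\F$ enters only in checking the three conditions of Setup \ref{setup}, so the result we prove, Theorem \ref{thm_main}, is slightly more general than Theorem B.

Several ingredients have earlier sources. The description of almost split sequences by linear forms is due to Gabriel and Roiter \cite[(9.3)]{GR} and to Liu, Ng and Paquette \cite[Section 2]{LNP}, whose approach is the closest to ours. The isomorphism \eqref{eq_adj} below is the usual starting point for the Auslander-Reiten and defect formulae, compare \cite{Kr} and \cite[Section 3]{JK}. Minimality is used as in Wakamatsu's lemma, compare \cite[Lemma 5.1]{Fe}, and a simple socle also isolates $\sigma X$ in \cite[Proposition 5.6]{Fe}. Our contribution is to obtain both non-degeneracy properties straight from the cover, which makes the ambient theory unnecessary.

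Section \ref{sec_defn} fixes definitions, and Section \ref{sec_exact} proves two known facts about $d$-exact sequences. Section \ref{sec_main} contains the proof of Theorem B. Section \ref{sec_div} deduces the other two main results of \cite{Fe}, and Section \ref{sec_ex} gives an example.

\section{Definitions and notation}\label{sec_defn}

\begin{notation}
We write $(A,B)=\Hom_\Phi(A,B)$ and $E(A,B)=\Ext^d_\Phi(A,B)$. For $\delta\in E(A,B)$ and morphisms $s:A'\to A$ and $f:B\to B'$, the induced classes are denoted by $\delta s\in E(A',B)$ and $f\delta\in E(A,B')$. Functoriality gives $(f\delta)s=f(\delta s)$.
\end{notation}

\begin{defn}
An \emph{additive subcategory} $\X\subseteq\mmod\Phi$ is a full subcategory closed under isomorphisms, finite direct sums and summands. It is \emph{$d$-rigid} if $\Ext^i_\Phi(\X,\X)=0$ for $1\leq i\leq d-1$.

An \emph{$\X$-precover} of $M$ is a morphism $g:Y\to M$ with $Y\in\X$ through which all morphisms from objects of $\X$ to $M$ factor. It is an \emph{$\X$-cover} if it is also \emph{right minimal}, meaning that $g\varphi=g$ forces $\varphi\in\End_\Phi(Y)$ to be invertible. We call $\X$ \emph{precovering} in a category if all objects of that category have $\X$-precovers. \emph{Preenveloping} is the dual notion.
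\end{defn}

By Fitting's lemma, a precover whose source has least dimension is a cover. Covers are unique up to isomorphism.

\begin{defn}
A \emph{$d$-extension in $\X$} is an exact sequence of modules
\begin{equation}\label{eq_ext}
0\to X^0\xrightarrow{\xi^0}X^1\xrightarrow{\xi^1}\cdots\xrightarrow{\xi^{d-1}}X^d\xrightarrow{\xi^d}X^{d+1}\to0
\end{equation}
with all terms in $\X$. Its Yoneda class lies in $E(X^{d+1},X^0)$. It is \emph{almost minimal} if $\xi^1,\dots,\xi^{d-1}$ lie in the radical of $\X$, that is, if none of their components between indecomposable summands is invertible.
\end{defn}

\begin{defn}[{\cite{Iy,Ja,Fe}}]
A precovering and preenveloping subcategory $\F\subseteq\mmod\Phi$ is \emph{$d$-cluster tilting} if
\begin{align*}
\F&=\{M\mid\Ext^i_\Phi(\F,M)=0\text{ for }1\leq i\leq d-1\}\\
&=\{M\mid\Ext^i_\Phi(M,\F)=0\text{ for }1\leq i\leq d-1\}.
\end{align*}
A complex in $\F$ of the shape \eqref{eq_ext} is \emph{$d$-exact} if, for all $W\in\F$, the sequences
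\[
0\to(W,X^0)\to\cdots\to(W,X^{d+1}),\qquad
0\to(X^{d+1},W)\to\cdots\to(X^0,W)
\]
are exact. An additive subcategory $\X\subseteq\F$ is \emph{closed under $d$-extensions} if every $d$-exact sequence in $\F$ with end terms in $\X$ has the same Yoneda class as one with all terms in $\X$.
\end{defn}

The $d$-exact sequences in $\F$ are precisely the $d$-extensions in $\F$. For one direction take $W=\Phi$ and $W=D\Phi$; the other is Lemma \ref{lem_les} below. Hence, for $\X\subseteq\F$, the next definition agrees with \cite[Definition 4.3]{Fe}.

\begin{defn}
A morphism $X'\to X$ in $\X$ is \emph{right almost split in $\X$} if the morphisms $W\to X$ in $\X$ which factor through it are exactly those which are not split epimorphisms. \emph{Left almost split} is the dual notion. A \emph{$d$-Auslander-Reiten sequence in $\X$} is an almost minimal $d$-extension \eqref{eq_ext} in $\X$ with $\xi^0$ left almost split and $\xi^d$ right almost split in $\X$.
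\end{defn}

\begin{defn}[{\cite[1.4.1]{Iy}}]\label{defn_tr}
For $X\in\mmod\Phi$, fix a projective resolution in $\mmod\Phi$ with differentials $\partial_i:P_i\to P_{i-1}$, and put
\[
\Tr_d(X)=\Coker\big((P_{d-1},\Phi)\to(P_d,\Phi)\big).
\]
One usually takes the minimal resolution, but any choice will do in Section \ref{sec_main}.
\end{defn}

\section{$d$-exact sequences and their classes}\label{sec_exact}

The first lemma is \cite[Proposition 2.2]{JK}, and the main point of the second is contained in \cite[Appendix A]{Iy}. We include proofs of both.

\begin{lemma}\label{lem_les}
Let $\X$ be $d$-rigid and let \eqref{eq_ext} be a $d$-extension in $\X$ with class $\delta$. For each $W\in\X$, the following sequences are exact:
\begin{gather*}
0\to(W,X^0)\to\cdots\to(W,X^{d+1})\xrightarrow{s\mapsto\delta s}E(W,X^0)\to E(W,X^1),\\
0\to(X^{d+1},W)\to\cdots\to(X^0,W)\xrightarrow{f\mapsto f\delta}E(X^{d+1},W)\to E(X^d,W).
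\end{gather*}
In particular, $s$ factors through $\xi^d$ if and only if $\delta s=0$, and $f$ factors through $\xi^0$ if and only if $f\delta=0$.
\end{lemma}

\begin{proof}
We treat the first sequence; the second is dual. Cut \eqref{eq_ext} into short exact sequences $0\to K^{i-1}\to X^i\to K^i\to0$, where $K^0=X^0$ and $K^d=X^{d+1}$. By rigidity, the connecting map
\[
\Ext^j_\Phi(W,K^i)\to\Ext^{j+1}_\Phi(W,K^{i-1})
\]
is injective for $1\leq j\leq d-1$ and surjective for $0\leq j\leq d-2$. So for $1\leq i\leq d-1$, the space $\Ext^1_\Phi(W,K^{i-1})$ embeds in $\Ext^i_\Phi(W,X^0)=0$, and $(W,X^i)\to(W,K^i)$ is surjective. This gives exactness up to and including $(W,X^d)$.

Up to sign, $s\mapsto\delta s$ is a composite of $d$ connecting maps. All but the first are injective, and all but the last are surjective. So the composite has the kernel of the first and the image of the last, which gives exactness at the two remaining places.
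\end{proof}

\begin{setup}\label{setup}
From now on, $\X\subseteq\mmod\Phi$ is an additive subcategory such that
\begin{enumerate}[label=(\roman*)]
\item $\X$ is $d$-rigid,
\item $\X$ is precovering in $\mmod\Phi$,
\item for $A,B\in\X$, each element of $E(A,B)$ is the class of a $d$-extension in $\X$.
\end{enumerate}
\end{setup}

\begin{lemma}\label{lem_setup}
A subcategory $\X\subseteq\F$ as in Theorem B satisfies Setup \ref{setup}.
\end{lemma}

\begin{proof}
Condition (i) is inherited from $\F$. For (ii), compose an $\F$-precover with an $\X$-precover of its source. For (iii), since $\X$ is closed under $d$-extensions, it suffices to represent a given $\delta\in E(A,B)$ by a $d$-extension in $\F$. We show by descending induction on $j=d,\dots,1$ that $\delta$ is the class of an exact sequence
\[
0\to B\to I^1\to\cdots\to I^{j-1}\to M^j\to F^{j+1}\to\cdots\to F^d\to A\to0
\]
with each $I^l$ injective, each $F^l$ in $\F$, and $\Ext^i_\Phi(\F,M^j)=0$ for $1\leq i\leq d-j$. The case $j=1$ is what we need, as then $M^1\in\F$.

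The case $j=d$ is dimension shifting along an injective resolution of $B$. Given the sequence for some $j\geq2$, take an $\F$-precover $F^j\to M^j$. It is surjective as $\Phi\in\F$, and by the long exact sequence its kernel $L$ satisfies $\Ext^i_\Phi(\F,L)=0$ for $1\leq i\leq d-j+1$. The pullback $M^{j-1}=I^{j-1}\times_{M^j}F^j$ is an extension of $I^{j-1}$ by $L$, so it has the same vanishing property. Replace $I^{j-1}\to M^j$ by $M^{j-1}\to F^j$. The new complex maps onto the old one with kernel $L\xrightarrow{1}L$, so it is exact and has class $\delta$.
\end{proof}

\section{$\X$-covers as linear forms and the existence theorem}\label{sec_main}

Fix an indecomposable $X\in\X$, a resolution as in Definition \ref{defn_tr}, and an $\X$-cover $g:Y\to D\Tr_d(X)$. For $M\in\mmod\Phi$, put
\[
C(M)=\Coker\big((P_{d-1},M)\to(P_d,M)\big).
\]
Then $E(X,-)$ is the subfunctor of $C$ formed by the classes of those $u:P_d\to M$ with $u\partial_{d+1}=0$. Since $(P_i,M)\cong M\otimes_\Phi(P_i,\Phi)$, we have $C(M)\cong M\otimes_\Phi\Tr_d(X)$. Tensor-Hom adjunction therefore gives an isomorphism
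\begin{equation}\label{eq_adj}
(M,D\Tr_d(X))\cong DC(M),
\end{equation}
natural in $M$. Let $\gamma\in DC(Y)$ be the linear form corresponding to $g$.

\begin{proposition}\label{prop_form}
Let $W\in\X$.
\begin{enumerate}[label=(\alph*)]
\item If $0\neq\delta\in E(X,W)$, then $\gamma(h\delta)\neq0$ for some $h:W\to Y$.
\item If $0\neq\delta\in E(W,Y)$, then $\gamma(\delta s)\neq0$ for some $s:X\to W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $g$ is a precover, \eqref{eq_adj} shows that every linear form on $C(W)$ equals $\gamma\circ C(h)$ for some $h:W\to Y$. Choose a form which does not vanish at $\delta$.

(b) Represent $\delta$ by a $d$-extension in $\X$, with first morphism $\xi:Y\to X^1$. Suppose $g$ factors through $\xi$. As $g$ is a precover, $g=gh\xi$ for some $h:X^1\to Y$, and $h\xi$ is invertible by minimality. Then $1_Y$ factors through $\xi$, so $\delta=0$ by Lemma \ref{lem_les}, a contradiction.

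By \eqref{eq_adj}, it follows that $\gamma$ does not factor through $C(\xi)$. So there is $c\in C(Y)$ with $C(\xi)(c)=0$ and $\gamma(c)\neq0$. Let $u:P_d\to Y$ represent $c$. Then $\xi u$ factors through $\partial_d$, so $\xi u\partial_{d+1}=0$, and $u\partial_{d+1}=0$ since $\xi$ is injective. Thus $c$ lies in the kernel of $E(X,Y)\to E(X,X^1)$, and Lemma \ref{lem_les} gives $c=\delta s$ for some $s:X\to W$.
\end{proof}

Let $\Gamma=\End_\Phi(X)$. This is a local algebra, and $E(X,-)$ takes values in right $\Gamma$-modules.

\begin{proposition}\label{prop_socle}
Suppose $E(X,\X)\neq0$.
\begin{enumerate}[label=(\alph*)]
\item We have $Y=Z\oplus Z'$, where $Z$ is indecomposable, $E(X,Z')=0$, and the $\Gamma$-module $E(X,Z)$ has a simple socle $S$.
\item Let $0\neq\epsilon\in S$. In any $d$-extension in $\X$ with class $\epsilon$, the first morphism is left almost split in $\X$ and the last is right almost split in $\X$.
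\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Proposition \ref{prop_form}(a), we have $E(X,Y)\neq0$. By Proposition \ref{prop_form}(b), the homomorphism of right $\Gamma$-modules
\[
E(X,Y)\to D\Gamma,\qquad\delta\mapsto\big(r\mapsto\gamma(\delta r)\big)
\]
is injective. The socle $D(\Gamma/\rad\Gamma)$ of $D\Gamma$ is simple because $\Gamma$ is local. Hence $E(X,Y)$ has a simple socle and is indecomposable. So in a decomposition of $Y$ into indecomposables, $E(X,-)$ is non-zero on exactly one summand $Z$.

(b) Let $W\in\X$. Since $\epsilon\neq0$, by Lemma \ref{lem_les} it suffices to show that $\epsilon s=0$ whenever $s:W\to X$ is not a split epimorphism, and that $f\epsilon=0$ whenever $f:Z\to W$ is not a split monomorphism.

For every $r:X\to W$ we have $sr\in\rad\Gamma$, so $(\epsilon s)r=0$. Proposition \ref{prop_form}(b), applied to $\epsilon s\in E(W,Z)\subseteq E(W,Y)$, gives $\epsilon s=0$.

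For every $h:W\to Z$, the endomorphism $hf$ of $Z$ is not invertible, hence nilpotent. It induces a nilpotent endomorphism of the simple $\Gamma$-module $S$, which must be zero, so $h(f\epsilon)=0$. As $E(X,Z')=0$, the same holds for every $h:W\to Y$. Proposition \ref{prop_form}(a) gives $f\epsilon=0$.
\end{proof}

By the Krull-Schmidt theorem, $Z$ is, up to isomorphism, the only indecomposable summand of $Y$ with $E(X,Z)\neq0$. Following \cite{Fe}, we denote it by $\sigma X$. In view of Lemma \ref{lem_setup}, the next theorem completes the proof of Theorem B.

\begin{theorem}\label{thm_main}
Let $\X$ satisfy Setup \ref{setup} and let $X\in\X$ be indecomposable.
\begin{enumerate}[label=(\alph*)]
\item Some morphism $W\to X$ is right almost split in $\X$.
\item If $E(X,\X)\neq0$, then $\X$ has a $d$-Auslander-Reiten sequence
\[
0\to\sigma X\to X^1\to\cdots\to X^d\to X\to0.
\]
\end{enumerate}
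\end{theorem}

\begin{proof}
(b) Take $\epsilon$ as in Proposition \ref{prop_socle}(b), and represent it by a $d$-extension in $\X$ of least total dimension. This is almost minimal. Indeed, an invertible component of $\xi^i$ with $1\leq i\leq d-1$ would split off a non-zero complex $U\xrightarrow{\sim}U$, and deleting it would give a smaller representative in $\X$. By Proposition \ref{prop_socle}(b), it is a $d$-Auslander-Reiten sequence in $\X$.

(a) There is a right almost split morphism $b:B\to X$ in $\mmod\Phi$. If $X$ is projective, take the inclusion of its radical. Otherwise, apply part (b) with $d=1$ to the category $\mmod\Phi$. Let $w:W\to B$ be an $\X$-precover. Then $bw$ is not a split epimorphism, since $b$ is not. A morphism to $X$ in $\X$ which is not a split epimorphism factors through $b$, and hence through $bw$.
\end{proof}

\section{The case of a stable endomorphism division ring}\label{sec_div}

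Let $\underline{\End}_\Phi(X)$ be the quotient of $\Gamma$ by the ideal of morphisms which factor through a projective module. The following recovers \cite[Theorem 6.4 and Corollary 6.5]{Fe}. We keep the notation of Section \ref{sec_main} and use the minimal projective resolution of $X$. A $d$-extension \emph{splits} if its last morphism is a split epimorphism; by Lemma \ref{lem_les}, this means that its class is zero.

\begin{corollary}\label{coro_div}
Suppose $E(X,\X)\neq0$ and $\underline{\End}_\Phi(X)$ is a division ring.
\begin{enumerate}[label=(\alph*)]
\item An almost minimal $d$-extension in $\X$ from $\sigma X$ to $X$ is a $d$-Auslander-Reiten sequence in $\X$ if and only if it does not split.
\item Consider a non-split $d$-extension in $\X$ with class $\delta\in E(X,Y)$. Its last morphism is right almost split in $\X$. If $\X$ is contained in a $d$-cluster tilting subcategory $\F$, then every almost minimal $d$-extension in $\F$ with class $g\delta$ is a $d$-Auslander-Reiten sequence in $\F$.
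\end{enumerate}
\end{corollary}

\begin{proof}
By assumption, every element of $\rad\Gamma$ factors through a projective module, so it annihilates $E(X,-)$. Hence $E(X,Y)=E(X,\sigma X)=S$, and (a) follows from Proposition \ref{prop_socle}(b). The proof of that proposition also shows that $\delta s=0$ whenever $s:W\to X$ in $\X$ is not a split epimorphism. This gives the first claim of (b).

By naturality of \eqref{eq_adj}, the form $\gamma$ factors through $C(g)$, so Proposition \ref{prop_form}(b) gives $g\delta\neq0$. Here, and only here, we use Iyama's result that $D\Tr_d$ sends non-projective indecomposables of $\F$ to indecomposables of $\F$, see \cite[Theorems 2.3 and 3.3.1]{Iy}. It shows that $\sigma X$, computed in $\F$, is $D\Tr_d(X)$. Now apply (a) to $\F$.
\end{proof}

\section{Example}\label{sec_ex}

We finish with a case of Theorem \ref{thm_main} which Theorem B does not cover. Let $d=2$ and let $\Phi$ be the path algebra of a linearly oriented quiver of type $A_5$ modulo the paths of length three. Its indecomposable modules are the uniserial modules $[a,b]$, with composition factors $S_a,\dots,S_b$ from socle to top, where $1\leq a\leq b\leq5$ and $b-a\leq2$. Put
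\[
\X=\add\big(S_2\oplus S_5\oplus[1,3]\oplus[2,4]\oplus[3,5]\big).
\]
This is precovering, as it has finitely many indecomposables. The last three summands are projective and injective, and the first two have minimal projective resolutions
\begin{gather*}
0\to[1,1]\to[1,2]\to S_2\to0,\\
0\to[1,1]\to[1,2]\to[2,4]\to[3,5]\to S_5\to0.
\end{gather*}
So $\X$ is $2$-rigid, and the only non-zero $\Ext^2$-space between its indecomposables is $E(S_5,S_2)\cong k$, spanned by the class of
\begin{equation}\label{eq_example}
0\to S_2\to[2,4]\to[3,5]\to S_5\to0.
\end{equation}
A class between objects of $\X$ is thus a matrix over $k$. By row and column reduction, it is represented by a direct sum of copies of \eqref{eq_example} and a split $2$-extension in $\X$. Hence Setup \ref{setup} holds. On the other hand, $\Ext^1_\Phi(S_2,\Phi)\neq0$, so no $2$-cluster tilting subcategory contains $\X$.

We have $D\Tr_2(S_5)=D\Tr[3,4]=[2,3]$, with $\X$-cover $S_2\oplus[1,3]\to[2,3]$. Therefore $\sigma S_5=S_2$ is a proper summand of the cover, and \eqref{eq_example} is a $2$-Auslander-Reiten sequence in $\X$ by Corollary \ref{coro_div}(a).

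\end{document}
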